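# The optimal density threshold in the Hasse principle for finite Galois modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be any finite Galois module over a global field $K$. We prove that a class in $H^1(K,M)$ which vanishes at a set of places of density greater than $1-1/|M|$ vanishes at almost all places. Ishitsuka and Ito had proved this for certain modules of rank at most three. We also compute the optimal threshold for each individual module, treat torsors under noncommutative groups, and classify the abelian groups for which the Hasse principle holds for every Galois action. For elliptic curves over $\mathbb Q$ and all primes $p$ outside an explicit finite list, the admissible density of exceptions for $E[p^n]$ has order $p^{-n}$ rather than $p^{-2n}$.

## 1. Introduction

Let $K$ be a global field with absolute Galois group $G_K$. Let $M\ne0$ be a finite $G_K$-module, whose order may be divisible by $\operatorname{char}K$. Let $L$ be its splitting field, and put $\Gamma=\operatorname{Gal}(L/K)\subset\operatorname{Aut}M$. For a set $S$ of places, define
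$$\mathrm{Sha}_S(M)=\ker\Big(H^1(K,M)\to\prod_{v\in S}H^1(K_v,M)\Big).$$
We write $\bar\delta(S)$ for the upper Dirichlet density of $S$.

Let $\mathrm{Sha}_\omega(M)$ be the group of classes that vanish at all but finitely many places. It equals the finite group $H^1_{\rm loc}(\Gamma,M)$ of classes in $H^1(\Gamma,M)$ that vanish on every cyclic subgroup (see [DZ] and §2). No density hypothesis can exclude these classes, so the strongest conclusion available from density alone is $\mathrm{Sha}_S(M)\subset\mathrm{Sha}_\omega(M)$.

### Previous results

Answering a question of Serre, Ishitsuka and Ito [II, Theorem 1.2] considered $M\cong(\mathbb Z/p^s)^r$ in the following cases:

- $p$ is odd and $r=1$;
- $(r,s)=(2,1)$;
- $(p,r,s)=(2,1,1)$, $(2,1,2)$ or $(2,3,1)$.

They proved that $\mathrm{Sha}_S(M)=0$ if $S$ has density greater than $1-1/|M|$. They showed that this constant is attained by some Galois action, and that for every other triple $(p,r,s)$ some action violates the Hasse principle. To my knowledge this is the best previous result valid for all sets of a given density. It does not cover, for example, $E[p^2]$ for an elliptic curve $E$, or the $p$-torsion of an abelian surface over a number field.

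Ivanov [I] and Ivanov–Paladino [IP] prove Hasse principles for special ("stable") sets of primes, which can have small density.

The underlying group-theoretic problem is to count derangements, that is, permutations without fixed points. In a transitive group of degree $m\geq2$ their proportion is at least $1/m$ (Cameron–Cohen [CC]). For large $m$ it is at least $\frac12(m^{-1/2}+m^{-1})$ unless the group is primitive and Frobenius (Garzoni [G]). The groups arising here are in general intransitive.

### New results

Let $q(M)\le |M|$ be the largest order of a Sylow subgroup of $M$.

**Theorem A.** *For every finite Galois module $M\neq0$,*
$$\bar\delta(S)>1-\frac1{q(M)}\quad\Longrightarrow\quad\mathrm{Sha}_S(M)\subset\mathrm{Sha}_\omega(M).$$
*If such an $S$ also contains the finitely many places with noncyclic decomposition group in $\Gamma$, then $\mathrm{Sha}_S(M)$ equals the kernel of restriction to all places.*

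*The constant is optimal for every $K$ and every underlying abelian group: for a suitable Galois action, the inclusion fails for a set of density $1-1/q(M)$.*

We next compute the threshold of each individual module. For a submodule $T\subset M$ and $g\in\Gamma$, let $T_g$ be the image of $T$ in $M/(g-1)M$. Put
$$\varepsilon(T)=\frac1{|\Gamma|}\sum_{g\in\Gamma}\Big(1-\frac1{|T_g|}\Big),\qquad \eta(T)=\frac{\#\{g\in\Gamma:T_g\ne0\}}{|\Gamma|}.$$
For $\beta\in H^1(\Gamma,M)$, let $d(\beta)$ be the proportion of $g\in\Gamma$ with $\beta|_{\langle g\rangle}\neq0$. Define:

- $\gamma(M)$, the least of the numbers $\varepsilon(T)$ with $T$ simple and the nonzero numbers $d(\beta)$;
- $\theta(M)$, the least of the numbers $\eta(T)$ with $T$ simple;
- $\Omega_T$, the set of characters of $M$ that are nontrivial on $T$.

**Theorem B.**

1. *If $\bar\delta(S)>1-\gamma(M)$, then $\mathrm{Sha}_S(M)\subset\mathrm{Sha}_\omega(M)$. This fails for some $S$ of density $1-\gamma(M)$.*
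2. *If $\bar\delta(S)>1-\theta(M)$, then $\mathrm{Sha}_S(M)$ is finite. This fails for some $S$ of density $1-\theta(M)$.*
3. *Let $M$ be a $p$-group. Then $\gamma(M)=1/|M|$ if and only if $\Gamma$ acts simply transitively on $\Omega_T$ for some submodule $T\neq0$. Otherwise $\gamma(M)\ge2/|M|$ if $p$ is odd, and $\gamma(M)\ge3/(2|M|)$ if $p=2$.*

In particular, both thresholds depend only on the pair $(\Gamma,M)$. The next theorem completes the list of [II].

**Theorem C.** *Fix $K$ and a finite abelian group $A\ne0$. The following are equivalent.*

1. *For every Galois module $M$ with underlying group $A$ and every $S$ with $\bar\delta(S)>1-1/q(M)$, we have $\mathrm{Sha}_S(M)=0$.*
2. *For each odd $p$, the $p$-part of $A$ is cyclic or $(\mathbb Z/p)^2$, and the $2$-part has order at most $8$ and is not $\mathbb Z/8$.*

The density gap requires neither commutativity nor finiteness.

**Theorem D.** *Let $X$ be a torsor under a smooth algebraic $K$-group with $m$ geometric connected components. If $X(K_v)\ne\emptyset$ for all $v$ in a set of upper density greater than $1-1/m$, then $X(K_v)\neq\emptyset$ for all but finitely many $v$.*

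For elliptic curves the Weil pairing gives a much better threshold. Proposition 6.1 is a version for abelian varieties.

**Theorem E.** *Let $K$ be a number field with a real place, and let $p$ be an odd prime with $[K(\mu_p):K]=p-1$. Let $E/K$ be an elliptic curve with $E(K(\mu_p))[p]=0$. Then, for all $n\ge1$,*
$$\bar\delta(S)>1-\tfrac12\big(p^{-n}+p^{-2n}\big)\quad\Longrightarrow\quad\mathrm{Sha}_S(E[p^n])=0.$$
*For every $p$ and $n$, the constant is optimal for some such pair $(K,E)$.*

**Corollary F.** *Let $E/\mathbb Q$ be an elliptic curve, let $n\ge1$, and put $\mathcal P=\{7,11,19,43,67,163\}$.*

1. *If $p\ge5$ and $\bar\delta(S)>1-p^{-2n}$, then $\mathrm{Sha}_S(E[p^n])=0$. For each $p\in\mathcal P$ and each $n$, this constant is optimal for some $E/\mathbb Q$.*
2. *If $p\ge7$ and $p\notin\mathcal P$, it suffices that $\bar\delta(S)>1-\frac12(p^{-n}+p^{-2n})$.*

By Kummer theory, in these situations a rational point that is divisible by $p^n$ at every place of $S$ is divisible by $p^n$ globally. Even for $n=1$, Theorem E improves the threshold $1-p^{-2}$ of [II, Corollary 1.4].

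## 2. The density gap

Counting orbits to find derangements goes back to Jordan; see [CC] and [Se]. Here we compare the orbits of an affine action with those of its linear part.

**Proposition 2.1.** *Let $N$ be a finite group. Let $G$ be a group of permutations of $N$ of the form $g(x)=a_g\,\bar g(x)$, with $a_g\in N$ and $\bar g\in\operatorname{Aut}N$. Let $D\subset G$ be the set of derangements. Then*
$$b:=\frac1{|G|}\sum_{g\in D}|N^{\bar g}|$$
*is an integer. In particular, if $D\neq\emptyset$, then $|D|/|G|\ge b/|N|\geq 1/|N|$.*

*Proof.* The map $g\mapsto\bar g$ is a homomorphism, so it defines a second action of $G$ on $N$.

We have $g(xy)=g(x)\bar g(y)$. Hence, if $g$ fixes $x$, its set of fixed points is $xN^{\bar g}$. Therefore $|\operatorname{Fix}\bar g|-|\operatorname{Fix}g|$ equals $|N^{\bar g}|$ for $g\in D$, and equals $0$ otherwise.

By Burnside's lemma, $b$ is the number of orbits of the second action minus the number of orbits of the first. If $D\ne\emptyset$, this integer is positive, and $b\le|N||D|/|G|$. ∎

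We use the dictionary of [II]. Let $\alpha\in H^1(K,M)$ be represented by a cocycle $c$. Then $G_K$ acts on $M$ by the affine maps $x\mapsto c(\sigma)+\sigma x$. Let $G$ be the resulting finite permutation group.

The class $\alpha$ vanishes on a closed subgroup of $G_K$ exactly when that subgroup has a fixed point. An element $\sigma$ has a fixed point exactly when $c(\sigma)\in(\sigma-1)M$. At almost all places, the decomposition group in $G$ is generated by Frobenius. By Chebotarev's theorem, the set $\{v:\alpha_v\neq0\}$ therefore has density
$$d(\alpha):=|D|/|G|,$$
and $d(\alpha)=0$ if and only if $\alpha\in\mathrm{Sha}_\omega(M)$. Moreover,
$$\alpha\in\mathrm{Sha}_S(M)\ \Longrightarrow\ \bar\delta(S)\le1-d(\alpha),\tag{1}$$
with equality for $S=\{v:\alpha_v=0\}$.

The kernel of $G\to\Gamma$ is the group of translations by the submodule $T_\alpha:=c(G_L)$. We have $T_\alpha=0$ exactly when $\alpha\in H^1(\Gamma,M)$, and then $d(\alpha)$ agrees with the definition in §1. A nonzero translation is a derangement, so $\mathrm{Sha}_\omega(M)=H^1_{\rm loc}(\Gamma,M)$.

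**Proof of Theorem A, except optimality.** Both $\mathrm{Sha}_S$ and $\mathrm{Sha}_\omega$ commute with direct sums, so we may assume that $M$ is a $p$-group. If $\alpha\in\mathrm{Sha}_S(M)$, then $d(\alpha)<1/|M|$ by (1). Proposition 2.1 gives $d(\alpha)=0$.

Thus $\alpha\in H^1_{\rm loc}(\Gamma,M)$, so $\alpha$ vanishes at every place with cyclic decomposition group in $\Gamma$. This gives the second assertion. ∎

**Proof of Theorem D.** Let $N$ be the group of geometric components of the algebraic group, and let $Y$ be the set of geometric components of $X$. Then $Y$ is a right $N$-torsor with compatible Galois action. After a choice of base point, $G_K$ acts on $Y$ by permutations of the form in Proposition 2.1.

A $K_v$-point of $X$ gives a $G_{K_v}$-fixed element of $Y$. By Chebotarev's theorem, the proportion of derangements is less than $1/m$, so it is zero. Hence $Y$ has a $G_{K_v}$-fixed element for almost all $v$.

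Write $X=\coprod X_i$, with $X_i$ smooth and geometrically connected over a finite separable extension $K_i/K$. A $G_{K_v}$-fixed element of $Y$ gives a place $w\mid v$ of some $K_i$ with $(K_i)_w=K_v$. By the Lang–Weil estimate and Hensel's lemma, $X_i$ has points over almost all completions of $K_i$. ∎

For example, consider two curves of genus $g\ge2$ over a number field. If they are isomorphic at a set of places of density greater than $1-1/(84(g-1))$, they are isomorphic at almost all places. This follows from Theorem D and Hurwitz's bound, applied to the scheme of isomorphisms.

## 3. The exact thresholds

**Lemma 3.1.** *Let $\alpha=[c]$ and $T=T_\alpha$. Among the elements of $G$ above a given $g\in\Gamma$, the proportion of derangements is at least $1-1/|T_g|$. Consequently $d(\alpha)\ge\varepsilon(T)$. Equality holds if $c$ takes all its values in $T$.*

*Proof.* These elements are the maps $x\mapsto gx+a+t$, with $a$ fixed and $t\in T$. Such a map has a fixed point exactly when $a+t\in(g-1)M$. The proportion of such $t$ is $1/|T_g|$ if $a\in T+(g-1)M$, and is zero otherwise. ∎

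**Lemma 3.2.** *Let $T\subset M$ be simple. There are infinitely many cocycles $c:G_K\to T$ with the following properties. Their restrictions to $G_L$ are distinct and map onto $T$. They vanish on inertia at every finite place that is unramified but not completely split in $L$.*

*Proof.* Let $p$ be the prime with $pT=0$. Let $\Sigma$ be the infinite set of finite places of $K$ that split completely in $L(\mu_p)$, or in $L$ if $p=\operatorname{char}K$. Choose distinct $v_1,\dots,v_k\in\Sigma$, and one place $w_i$ of $L$ above each $v_i$. Each group $(\mathcal O_{w_i}/w_i^2)^\times$ has order divisible by $p$.

Consider the ray class group of $L$ of modulus $\prod w_i^2$, taking its degree zero part in the function field case. This finite abelian group contains the quotient of $\prod(\mathcal O_{w_i}/w_i^2)^\times$ by the image of the global units. The global units are finitely generated, so the $p$-rank of the ray class group tends to infinity with $k$.

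Only finitely many characters $G_L\to\mathbb Z/p$ are unramified at all finite places. So for large $k$, class field theory gives a character $\xi:G_L\to\mathbb Z/p$ that is ramified at one of the $w_i$, say $w_1$, and at no finite place outside $\{w_1,\dots,w_k\}$.

Choose $0\ne t\in T$, and let $c$ represent the corestriction of $\xi t\in H^1(L,T)$. For $\tau\in G_L$,
$$c(\tau)=\sum_{\sigma\in G_K/G_L}\xi(\sigma^{-1}\tau\sigma)\,\sigma t .$$
This homomorphism is unramified at all finite places not above the $v_i$. On inertia at $w_1$, only the identity coset contributes, because $v_1$ splits completely. So $c|_{G_L}$ is ramified at $w_1$. Its image is a nonzero submodule, hence equals $T$.

Repeating the construction with pairwise disjoint subsets of $\Sigma$ gives infinitely many distinct restrictions. ∎

**Proof of Theorem B(1).** By (1), it suffices to prove
$$\gamma(M)=\min\{d(\alpha):\alpha\notin\mathrm{Sha}_\omega(M)\}.\tag{2}$$
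The classes with $T_\alpha=0$ contribute exactly the nonzero numbers $d(\beta)$. If $T_\alpha\neq0$, choose a simple $T\subset T_\alpha$. Then $d(\alpha)\ge\varepsilon(T_\alpha)\ge\varepsilon(T)$ by Lemma 3.1. Conversely, for each simple $T$, Lemmas 3.1 and 3.2 give a class with $d(\alpha)=\varepsilon(T)>0$. ∎

**Proof of Theorem B(2).** Suppose that $H=\mathrm{Sha}_S(M)$ is infinite. For $g\in\Gamma$, let
$$r_g:H\to\operatorname{Hom}\big(G_L,\,M/(g-1)M\big)$$
be restriction followed by projection. The intersection of the kernels of those $r_g$ that have finite image is infinite. Since $H^1(\Gamma,M)$ is finite, this intersection contains a class $\alpha$ with $T_\alpha\ne0$. Choose a simple $T\subset T_\alpha$. Whenever $T_g\neq0$, we have $r_g(\alpha)\ne0$, so $r_g$ has infinite image.

Given $k\geq1$, we can therefore choose a finite set $B\subset H$ such that
$$U_g=\bigcap_{\beta\in B}\ker r_g(\beta)$$
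has index at least $k$ in $G_L$ whenever $T_g\ne0$. Choose cocycles $c_\beta$ representing the classes $\beta\in B$, and put
$$W=\{\sigma\in G_K: c_\beta(\sigma)\in(\sigma-1)M\text{ for all }\beta\in B\}.$$
This set is open, closed and invariant under conjugation. It contains the Frobenius elements of almost all $v\in S$.

For $\tau\in G_L$ we have $c_\beta(\tau\sigma)=c_\beta(\tau)+c_\beta(\sigma)$. So the elements of $W$ above $g$ lie in a single coset of $U_g$. Chebotarev's theorem gives $\bar\delta(S)\le1-\eta(T)+1/k$. Letting $k\to\infty$ gives $\bar\delta(S)\le1-\theta(M)$.

For optimality, take a simple $T$ with $\eta(T)=\theta(M)$. Let $S$ consist of the finite places unramified in $L$ whose Frobenius $g$ satisfies $T_g=0$. This set has density $1-\theta(M)$ and contains no completely split place. Each cocycle $c$ of Lemma 3.2 is therefore unramified at each $v\in S$, and $c(\mathrm{Frob}_v)\in T\subset(g-1)M$. These cocycles give infinitely many classes in $\mathrm{Sha}_S(M)$. ∎

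## 4. The extremal modules

A character of $M$ is fixed by $g$ exactly when it factors through $M/(g-1)M$, a group of order $|M^g|$. Hence
$$|\Omega_T^{\,g}|=|M^g|\Big(1-\frac1{|T_g|}\Big).\tag{3}$$
Divide by $|M^g|$, average over $g$, and group the characters into orbits. Writing $\Gamma_\chi$ for the stabilizer of $\chi$, we obtain
$$\varepsilon(T)=\sum_{\chi\in\Omega_T/\Gamma}\ \frac1{|\Gamma_\chi|}\sum_{g\in\Gamma_\chi}\frac1{|M^g|}.\tag{4}$$

**Proof of Theorem B(3).** Put $m=|M|$. By (2) and Proposition 2.1, $\gamma(M)\ge1/m$. If $\Gamma$ is simply transitive on $\Omega_T$, then (4) gives $\varepsilon(T)=1/m$. Since $\varepsilon$ is increasing in $T$, we get $\gamma(M)=1/m$.

Now assume that there is no such submodule. Let $\alpha\notin\mathrm{Sha}_\omega(M)$, put $T=T_\alpha$, and let $b$ be the integer of Proposition 2.1. If $b\ge2$, then $m\,d(\alpha)\ge2$.

Suppose that $b=1$. Since $|G|=|T||\Gamma|$, the translations contribute
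$$u=\frac{(|T|-1)m}{|G|}=\frac{|\Omega_T|}{|\Gamma|}$$
to $b$. The linear part of any other derangement fixes at most $m/p$ elements. Hence
$$m\,d(\alpha)\ge u+p(1-u).$$
If $T=0$, then $u=0$. If $T\neq0$, then Lemma 3.1 and (3) give
$$1=b\ge\frac1{|\Gamma|}\sum_{g\in\Gamma}|\Omega_T^{\,g}|=|\Omega_T/\Gamma|.$$
So $\Gamma$ is transitive on $\Omega_T$. It is not simply transitive, so $u\le1/2$.

In all cases $m\,d(\alpha)\ge\min\{2,(p+1)/2\}$. Now apply (2). ∎

**Proof of optimality in Theorem A.** We extend the construction of [II, Example 2.9]. By letting $G_K$ act trivially on all but the largest Sylow subgroup, we may assume that $M$ is a $p$-group.

Let $e\in M$ have maximal order $p^s$. Then $\langle e\rangle$ is a direct summand, and we identify the character group of $M$ with $\operatorname{Hom}(M,\mathbb Z/p^s)$. Let $\Gamma$ be the group of automorphisms
$$g_f(x)=x+f(x)e,\qquad f\in\operatorname{Hom}(M,\mathbb Z/p^s),\quad 1+f(e)\in(\mathbb Z/p^s)^\times.$$
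The homomorphism $g_f\mapsto1+f(e)$ has abelian kernel, so $\Gamma$ is solvable. By Shafarevich's theorem [NSW, (9.6.1)], every finite solvable group is a Galois group over every global field. So $M$ becomes a $G_K$-module with image $\Gamma$.

For the submodule $T=\langle p^{s-1}e\rangle$, the set $\Omega_T$ consists of the $\chi$ for which $\chi(e)$ is a unit. Choose $\chi_0$ with $\chi_0(e)=1$. Then $\chi_0\circ g_f=\chi_0+f$, so $\Gamma$ is simply transitive on $\Omega_T$. Theorem B completes the proof. ∎

## 5. Proof of Theorem C

By Theorem A, condition (1) says that $H^1_{\rm loc}(\Gamma,M)=0$ for every Galois action on $A$.

### (2) implies (1)

We may assume that $M$ is a $p$-group. Restriction to a Sylow $p$-subgroup is injective, so it suffices to treat $p$-groups $\Gamma\subset\operatorname{Aut}M$. The cyclic case is trivial. As in [II], this settles odd $p$ and $|M|\le4$.

It remains to treat $(\mathbb Z/2)^3$, which is also in [II], and $\mathbb Z/4\oplus\mathbb Z/2$. In both cases a Sylow $2$-subgroup $P$ of $\operatorname{Aut}M$ is dihedral of order $8$. It stabilizes a chain $Z\subset Y\subset M$ with $|Z|=2$ and $Y\cong M/Z\cong(\mathbb Z/2)^2$. Its noncyclic subgroups are $P$ and
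$$V_1=1+\operatorname{Hom}(M/Z,Z),\qquad V_2=1+\operatorname{Hom}(M/Y,Y).$$
Let $c$ be a cocycle on one of these groups, with $c(g)\in(g-1)M$ for all $g$.

- On $V_1$, the cocycle is a linear map $\operatorname{Hom}(M/Z,Z)\to Z$. It is evaluation at an element of $M$, hence a coboundary.
- On $V_2\cong Y$, it is an endomorphism of $Y$ that preserves every line. It is therefore a scalar, hence a coboundary.
- On $P$, subtract a coboundary so that $c|_{V_1}=0$. Then $c$ factors through $P/V_1$ and takes values in $M^{V_1}=Z$. Choose $g\in V_2$ such that $(g-1)M$ is a line other than $Z$. Then $g\notin V_1$ and $c(g)\in Z\cap(g-1)M=0$. So $c=0$.

### (1) implies (2)

Suppose that (2) fails. Then $A$ has a direct summand $B$ that is either $\mathbb Z/p^a\oplus\mathbb Z/p^{a'}$ with $a,a'\ge2$, or one of the groups in the table below. It suffices to find an abelian group $\Gamma\subset\operatorname{Aut}B$ with $H^1_{\rm loc}(\Gamma,B)\ne0$. We can then realize $\Gamma$ over $K$ and let it act trivially on a complement of $B$.

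In the first case, identify both $B/pB$ and $B[p]\subset pB$ with $\mathbb F_{p^2}$. Let $f_\lambda:B\to B/pB\to B[p]$ be induced by multiplication by $\lambda\in\mathbb F_{p^2}$. The group $\Gamma=\{1+f_\lambda\}\cong\mathbb F_{p^2}$ fixes $B[p]$, and $(g-1)B=B[p]$ for $g\ne1$. So all $p^4$ homomorphisms $\Gamma\to B[p]$ are locally trivial cocycles. There are only $p^2$ coboundaries.

In the other cases, $B$ is the additive group of a local ring $R$ with a nilpotent element $t$:

| $B$ | $R$ |
|---|---|
| $\mathbb Z/2^s$, $s\ge3$ | $\mathbb Z/2^s$, with $t=2$ |
| $\mathbb Z/p^a\oplus\mathbb Z/p$, $p$ odd, $a\ge2$ | $\mathbb Z[t]/(pt,\ t^2-p^{a-1})$ |
| $(\mathbb Z/p)^3$, $p$ odd | $\mathbb F_p[t]/(t^3)$ |
| $(\mathbb Z/2)^4$ | $\mathbb F_2[t]/(t^4)$ |
| $\mathbb Z/4\oplus(\mathbb Z/2)^2$ | $\mathbb Z[t]/(2t,\ t^3-2)$ |

Each $R$ has residue field $\mathbb F_p$ and a unique minimal ideal $Z$, of order $p$. This ideal is generated by $2^{s-1},t^2,t^2,t^3,t^3$ respectively.

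The abelian $p$-group $\Gamma=1+tR$ is noncyclic. In row 1 it is $(\mathbb Z/2^s)^\times$. In rows 2 and 3 it has order $p^2$ and exponent $p$. In rows 4 and 5 it has order $8$ and exponent $4$.

There are thus at least $p^2$ homomorphisms $\Gamma\to Z$. Each is a locally trivial cocycle, since $\Gamma$ fixes $Z$ and every nonzero ideal $(g-1)R$ contains $Z$. A coboundary $g\mapsto(g-1)x$ with values in $Z$ is determined by $tx\in Z$, so there are at most $p$ of these. Hence $H^1_{\rm loc}(\Gamma,B)\ne0$. ∎

## 6. Abelian varieties and elliptic curves

Let $p\ne\operatorname{char}K$ be an odd prime, and let $\kappa:G_K\to\mathbb F_p^\times$ be the cyclotomic character.

**Proposition 6.1.** *Let $J/K$ be an abelian variety of dimension $r\geq1$. Put $M=J[p^n]$ and $Q=p^{nr}=|M|^{1/2}$. Assume:*

*(i) some element of $G_K$ acts on $J[p]$ as a scalar other than $1$;*

*(ii) every simple submodule of $J[p]$ has a nonzero vector fixed by some $\sigma\in G_K$ with $\kappa(\sigma)\ne1$.*

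*Then $\mathrm{Sha}_S(M)=0$ whenever $\bar\delta(S)>1-\frac12(Q^{-1}+Q^{-2})$.*

*Proof.* We begin with a standard argument (compare [LW, Lemma 3]). Raising the element in (i) to the power $p^{n-1}$ gives a scalar $z\in\Gamma$ with $z-1$ invertible. A central element acts trivially on cohomology, so $H^1(\Gamma,M)=0$. By Theorem B(1), it remains to show that $\varepsilon(T)\ge\frac12(Q^{-1}+Q^{-2})$ for each simple $T$.

A polarization gives a nondegenerate alternating form on the $p$-adic Tate module, on which Galois acts by similitudes with cyclotomic multiplier. Scaling the form to be nonzero modulo $p$ shows that $\kappa$ factors through $\Gamma$.

The multiset of eigenvalues of a similitude with multiplier $\nu$ is stable under $\lambda\mapsto\nu/\lambda$. Reducing modulo $p$, the eigenvalues $1$ and $\kappa(g)$ of $g$ on $J[p]$ have equal multiplicity. If $\kappa(g)\ne1$, it follows that $\dim J[p]^g\le r$, so $M^g$ is generated by $r$ elements. Thus
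$$\kappa(g)\ne1\ \Longrightarrow\ |M^g|\le Q.\tag{5}$$

Let $T\subset M$ be simple, so that $T\subset J[p]$, and take $\sigma\in\Gamma$ as in (ii). Replacing $\sigma$ by a suitable $\sigma^{p^j}$, we may assume that its order is prime to $p$. Then $M=M^\sigma\oplus(\sigma-1)M$, so $T_\sigma\ne0$. By (3), $\sigma$ fixes some $\chi\in\Omega_T$.

The character $\kappa$ is nontrivial on $\Gamma_\chi$. By (5), at least half of the elements of $\Gamma_\chi$ satisfy $|M^g|\le Q$, and all of them satisfy $|M^g|\le Q^2$. So the orbit of $\chi$ contributes at least $\frac12(Q^{-1}+Q^{-2})$ to (4). ∎

### Proof of the implication in Theorem E

We verify (i) and (ii).

Suppose that $E[p]$ is irreducible. Complex conjugation gives (ii). By [LW, Lemma 4], if $p>2$ and $K\cap\mathbb Q(\mu_p)=\mathbb Q$, a mod $p$ image with no nontrivial scalar lies in a Borel subgroup. This gives (i).

Otherwise, let $T$ be any stable line. Let $\psi$ and $\psi'$ be the characters on $T$ and $E[p]/T$, so that $\psi\psi'=\kappa$. Put $C=(\psi,\psi')(G_K)\subset(\mathbb F_p^\times)^2$.

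The product map $C\to\mathbb F_p^\times$ is onto. It is not injective, since otherwise $T\subset E(K(\mu_p))$. So $|C|>p-1$, and both $(x,y)\mapsto x$ and $(x,y)\mapsto x/y$ have nontrivial kernel on $C$. The first kernel gives (ii). The second gives an element with a double eigenvalue $\lambda\ne1$, whose $p$-th power is the scalar $\lambda$. This gives (i). ∎

### Optimality in Theorem E and Corollary F(1)

Let $F$ be an imaginary quadratic field whose ring of integers $\mathcal O$ has unit group $\{\pm1\}$. Let $K=\mathbb Q(j(\mathcal O))\subset\mathbb R$, and let $E/K$ have $j$-invariant $j(\mathcal O)$. Put $R=\mathcal O/p^n$ and $M=E[p^n]$.

By the theory of complex multiplication [Si, Chapter II, especially Theorem 5.6], $M$ is free of rank one over $R$, the group $G_{KF}$ acts through $R^\times$, and $G_{KF}\to R^\times/\{\pm1\}$ is onto. These facts also hold for every quadratic twist of $E$.

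Suppose that there is only one prime $\mathfrak p$ of $F$ above $p$. Then $R$ is local, and the Galois submodule $T=E[\mathfrak p]$ is the unique minimal $R$-submodule of $M$. For $1\ne u\in R^\times$ we have $T\subset(u-1)M$, so $R^\times$ acts freely on $\Omega_T$. Since $|R^\times|=|\Omega_T|$, it acts simply transitively.

Complex conjugation $\iota\in\Gamma$ has order $2$ and satisfies $|M^\iota|=p^n$. It is not in $R^\times$, whose only involution is $-1$.

*The inert case.* Given $p$, choose $F$ in which $p$ is inert. Twist $E$ by a quadratic character that is nontrivial on $G_{KF(E[p^n])}$. The image of $G_{KF}$ then contains $-1$, so it equals $R^\times$, and $|\Gamma|=2|R^\times|$.

The determinant on $(\mathcal O/p)^\times$ is the norm, so $\kappa$ is onto. The element $-1$ has determinant $1$, so $E(K(\mu_p))[p]=0$. Thus the hypotheses of Theorem E hold.

Here $T=E[p]$, and $\iota$ fixes some $\chi\in\Omega_T$. The action of $\Gamma$ on $\Omega_T$ is transitive, with $\Gamma_\chi=\{1,\iota\}$. By (4), $\varepsilon(T)=\frac12(p^{-n}+p^{-2n})$. Theorem B(1) shows that the constant in Theorem E is optimal.

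*The ramified case.* Let $p\in\mathcal P$ and $F=\mathbb Q(\sqrt{-p})$. This field has class number one, so $K=\mathbb Q$. The module $T$ has order $p$; let $\psi$ be its character.

Since $(p-1)/2$ is odd, we have $R^\times=\{\pm1\}\times U$, where $U$ consists of the units that are squares modulo $\mathfrak p$. For the same reason, we can twist $E$ so that $\psi^{(p-1)/2}$ is the quadratic character of $F$. Then $G_F$ has image $U$, and $|\Gamma|=2|U|=|\Omega_T|$.

If $g\in\Gamma$ fixes an element of $\Omega_T$, then $\psi(g)=1$. Hence $g\in U$, and so $g=1$. Thus $\Gamma$ is simply transitive on $\Omega_T$, and $\gamma(M)=p^{-2n}$ by Theorem B(3). ∎

### The rest of Corollary F

Paladino, Ranieri and Viada [PRV1, PRV2] proved that $H^1_{\rm loc}(\Gamma,E[p^n])=0$ for all $E/\mathbb Q$, $p\ge5$ and $n\geq1$. Together with Theorem A, this gives (1).

For (2), by Theorem E it suffices to show that $E(\mathbb Q(\mu_p))[p]=0$. Otherwise $E[p]$ has a stable line $T$ with character $\kappa^i$ and quotient character $\kappa^{1-i}$. By Mazur [M], a rational $p$-isogeny forces $p\le19$ or $p\in\{37,43,67,163\}$. So $p\in\{13,17,37\}$.

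Suppose that $p=13$. One of $i$ and $1-i$ is even, so $E$ or $E/T$ has a point of order $13$ over $\mathbb Q(\mu_{13})^+$. Kamienny and Newman [KN] proved that no elliptic curve over this field has such a point.

For $p=17$ and $p=37$, the possible $j$-invariants are known (see [M]):
$$-17^2\cdot101^3/2,\quad-17\cdot373^3/2^{17}\qquad(p=17),$$
$$-7\cdot11^3,\quad-7\cdot137^3\cdot2083^3\qquad(p=37).$$
Take $\ell=5$ if $p=17$, and $\ell=7$ if $p=37$. Since $j$ is $\ell$-integral, inertia at $\ell$ acts on $E[p]$ through a group of order dividing $24$. It also acts unipotently, because $\kappa$ is unramified at $\ell$. Hence it acts trivially, and $E$ has good reduction at $\ell$.

The formulas $j=c_4^3/\Delta$ and $j-1728=c_6^2/\Delta$ now give $3\mid v_\ell(j)$ and $2\mid v_\ell(j-1728)$. But $v_5(j-1728)=1$ for both values with $p=17$, and $v_7(j)=1$ for both values with $p=37$. This contradiction proves (2). ∎
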